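\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rey}{\mathrm{Re}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Anomalous Dissipation up to a Logarithm]{Anomalous Dissipation up to a Logarithm for Swirl-Free Navier--Stokes Flows in Bounded Domains}
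\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a multiplier method, we prove lower bounds on the energy dissipation of all axisymmetric swirl-free solutions of the three-dimensional Navier--Stokes equations in toroidal vessels with no-slip walls. The vessel is fixed, the force may be fixed and either steady or white in time, and nothing is assumed about the boundary layer. We treat two geometries. For every smooth wall, the mean dissipation exceeds the laminar rate by a factor $\log \Rey$. This proves weak anomalous dissipation for a noise independent of the viscosity, and shows that in Kuksin's scaling the invariant measures collapse to the state of rest. For a wall lined with ribbons of finite total area, we obtain the zeroth law of turbulence up to a logarithm, $\eps\geq c\,U^3/\log^2\Rey$. In the second case we also prove a decay law that is uniform in the initial datum, and nearly matching large deviation bounds for the invariant measures.
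\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The Problem of Anomalous Dissipation}
A fluid of viscosity $\nu$, enclosed in a vessel $\OO\subset\R^3$ and stirred by a steady force $f$ and a Wiener process $W$, obeys
\begin{align}\label{NS}
\begin{cases}
du=(\nu\Delta u-u\cdot\nabla u-\nabla p+f)\,dt+\sqrt{\beta}\,dW_t\\
\dv u=0\\
u|_{\partial\OO}=0.
\end{cases}
\end{align}
Take the size of the vessel as unit of length. In a statistically stationary regime, set
\begin{align}\label{def U eps}
U^2=\EE\|u\|_{L^2}^2,\qquad \eps=\nu\,\EE\|\nabla u\|_{L^2}^2,\qquad \Rey=U/\nu .
\end{align}
Poincar\'e's inequality gives the laminar bound $\eps\geq c\,\nu U^2=c\,U^3/\Rey$. The zeroth law of turbulence predicts much more, namely $\eps\simeq U^3$ as $\Rey\to\infty$. Experiments in closed vessels indicate that the solid surfaces matter: the law is observed with ribbed stirrers, while with smooth ones the dissipation coefficient decreases slowly \cite{Cadot}. The rigorous results closest to this problem fall into three groups.
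\begin{enumerate}
\item Upper bounds. Estimates of the form $\eps\leq C(U^3+\nu U^2)$ hold for all solutions in several settings \cite{DC,DF}.
\item Constructions. Particular solutions with anomalous dissipation have been built on the torus, with forces depending on $\nu$, on finite time intervals \cite{BDL,HPZZ} and for long-time averages \cite{Ches}.
\item Conditional results. Kato \cite{Kato} showed that convergence to a smooth Euler flow is equivalent to the vanishing of the dissipation in a layer of width $\nu$. See \cite{BLN} for a recent criterion away from the wall.
\end{enumerate}
We know of no earlier example of a fixed bounded vessel with impermeable walls at rest, and of a fixed steady or white-in-time force, for which $\eps\geq U^3\Rey^{-o(1)}$. The difficulty is to prevent energy from piling up in a coherent structure that does not touch the wall and decays only on the viscous time scale.

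We show that this cannot happen for axisymmetric flows without swirl in a solid of revolution that avoids the axis. For all such flows we prove
\begin{align}\label{two laws}
\eps\geq c\,\frac{\log\Rey}{\Rey}\,U^3\quad\text{for every smooth wall},\qquad\quad
\eps\geq \frac{c}{\log^2\Rey}\,U^3\quad\text{for a suitable rough wall}.
\end{align}
The rough wall does not depend on $\nu$. It is obtained from any smooth one by adding ribbons, of arbitrarily small total area, in an arbitrarily thin neighbourhood of the boundary. The force may act far from the ribbons.

\subsection{The Stochastic Framework}
If $f=0$ and $\beta=1$, It\^o's formula fixes $\eps$ independently of $\nu$, and the zeroth law says that $U$ stays bounded. Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW} singled out the much weaker property
\begin{align}\label{WAD}
\lim_{\nu\to0}\nu\,\EE\|u\|_{L^2}^2=0,
\end{align}
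called weak anomalous dissipation, and derived from it the $4/5$ law on the torus. See \cite{Pap} for bounded domains. The analogue of \eqref{WAD} is known for passive scalars \cite{BBP}. To our knowledge, \eqref{WAD} itself had not been established for any fixed noise.

After a rescaling of time and velocity, \eqref{WAD} says that the mean energy tends to zero in the scaling $\beta=\nu$. On the two-dimensional torus Kuksin \cite{Kuk} proved the opposite: in this scaling the invariant measures have nontrivial limit points, which are invariant for the Euler equations. See \cite{KS,GSV,SW} for later work. Butori and Luongo \cite{BL} adopted the same scaling in planar domains with no-slip walls. Under a strong Kato-type hypothesis they proved a Large Deviation Principle on finite time intervals, with probabilities of order $e^{-I/\nu}$. Conditional laws of large numbers are in \cite{Luo,WZ,GC}.

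Our starting point is to ask what the wall does in this scaling over long times, when no hypothesis is made on the boundary layer. For swirl-free flows, which also depend on two variables only, it changes the picture completely. Property \eqref{WAD} holds for every smooth wall and every noise, so the invariant measures converge to $\delta_0$. For the rough wall, a stationary fluctuation of order one has probability $\exp(-\nu^{-1+o(1)})$.

The proofs combine four known ideas. The first is the virial identity that excludes localized steady Euler flows without swirl \cite{JX}, see also \cite{CI}. The second is the cut-off of a test field near the wall, in the forms due to Hopf \cite{Hopf} and Kato \cite{Kato}. The third is the friction produced by many small obstacles \cite{CM,All}. The fourth is the subtraction of a background field \cite{Hopf,DC}, which is normally used to bound the dissipation from above. We use these tools to bound it from below.

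We do not prove the exact law $\eps\simeq U^3$, and we do not settle the finite-time conjectures of \cite{BL}.

\subsection{Plan of the Paper}
Section~\ref{sec:prelim} fixes the setting and states the results. Section~\ref{sec:criterion} reduces them to the existence of a family of test fields. These are built in Section~\ref{sec:smooth} for smooth walls and in Section~\ref{sec:rough} for rough walls. Section~\ref{sec:proofs} completes the proofs. Section~\ref{sec:remarks} shows that the symmetry assumption cannot be dropped and that the method cannot remove the loss entirely.

\section{Preliminaries and Main Results}\label{sec:prelim}

\subsection{Well-Known Facts on Swirl-Free Flows}
Let $(r,\theta,z)$ be cylindrical coordinates. Let $D$ be an open set with compact closure in the half-plane $\{(r,z):r>0\}$, and let $\OO\subset\R^3$ be obtained by rotating $D$ about the axis. A field is \emph{swirl-free} if it has the form $u_r(r,z)e_r+u_z(r,z)e_z$. Equivalently, it is invariant under rotations about the axis and reflections in planes containing the axis.

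Let $\VV$ be the space of swirl-free, divergence free fields in $C_c^\infty(\OO;\R^3)$. Let $H$ and $V$ be its closures in $L^2$ and $H^1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\OO)$, and
\[
b(u,v,w)=\int_\OO (u\cdot\nabla v)\cdot w\,dx=-b(u,w,v).
\]
Elements of $H$ are orthogonal to gradients of functions that are smooth near $\overline\OO$. The following is assumed throughout.

\begin{hypothesis}\label{hyp noise}
$\nu>0$, $\beta\geq0$, $f\in H$, and $W_t=\sum_i\sigma_iW^i_t$, where
\begin{itemize}
\item the $W^i$ are independent real Brownian motions, finite or countable in number;
\item $\sigma_i\in H$ and $0<B:=\sum_i\|\sigma_i\|^2<\infty$.
\end{itemize}
\end{hypothesis}

Since $r$ is bounded above and below on $D$, extension by zero gives the planar inequality $\|u\|_{L^4}^2\leq C\|u\|\|\nabla u\|$ on $V$, and the embedding $V\subset H$ is compact. No regularity of $\partial D$ is needed. Hence the two-dimensional theory applies, see \cite{ChM} for the abstract setting and \cite[Chapter 2]{KS} for invariant measures.

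\begin{theorem}\label{thm wp}
For each $u_0\in H$ there is a unique adapted process with paths in $C([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$ that starts at $u_0$ and satisfies, for all $\phi\in V$,
\begin{align}\label{weak}
d\langle u,\phi\rangle=\big(b(u,\phi,u)-\nu\langle\nabla u,\nabla\phi\rangle+\langle f,\phi\rangle\big)dt+\sqrt\beta\,\langle\phi,dW\rangle .
\end{align}
Moreover
\begin{align}\label{ito}
d\|u\|^2=\big(-2\nu\|\nabla u\|^2+2\langle f,u\rangle+\beta B\big)dt+2\sqrt\beta\,\langle u,dW\rangle .
\end{align}
The solutions form a Markov family with at least one invariant probability measure. Every invariant measure $\mu$ satisfies $\int(\|u\|^4+\|\nabla u\|^2)\,d\mu<\infty$ and
\begin{align}\label{balance}
\nu\int\|\nabla u\|^2d\mu=\int\langle f,u\rangle\,d\mu+\frac{\beta B}{2}.
\end{align}
If $f=0$, then $\int\|u\|^4d\mu\leq C(\beta B/\nu)^2$.
\end{theorem}

These processes solve the three-dimensional system \eqref{NS}. Indeed, no term of \eqref{weak} changes if an arbitrary divergence free $\phi\in C_c^\infty(\OO;\R^3)$ is replaced by its average over the symmetry group, which lies in $\VV$.

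Given an invariant measure $\mu$, we define $U$, $\eps$ and $\Rey$ by \eqref{def U eps}, with $\EE$ the integral against $\mu$. When $\beta=0$ this covers steady states, periodic orbits and the limits of time averages along any solution.

\subsection{Smooth and Rough Walls}\label{subsec:walls}
Let $D_0$ be a smooth domain with compact closure in $\{r>0\}$. We say that \emph{the wall is smooth} if $D=D_0$.

To describe the rough wall, set $M=2\sup_{D_0}r^2$ and
\[
\Psi(r,z)=z(M+r^2),\qquad X=(X_1,X_2)=(r,\Psi(r,z)).
\]
The map $(r,z)\mapsto X$ is a diffeomorphism of the half-plane. From now on, distances, balls and segments in $D_0$ refer to the coordinates $X$. Let $d$ be the distance to $\partial D_0$. Fix $d_*\in(0,1)$ so small that normal coordinates are regular on $\{d\leq 2d_*\}$.

Let $(h_j)$ be a sequence with
\begin{align}\label{hj}
h_j\geq j^{-4/3},\qquad \sum_jh_j<\infty,
\end{align}
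for example $h_j=j^{-4/3}$. Put $\ell_j=2^{-j}$ and $d_j=\sum_{i\geq j}h_i$. Fix $j_0\geq2$ such that $d_{j_0}\leq d_*$ and $10\ell_j\leq j^{-4/3}$ for $j\geq j_0$. For $j\geq j_0$ define the layer $\Gamma_j$ and the grid $\GG_j$ by
\[
\Gamma_j=\{X\in D_0:\ d_{j+1}<d<d_j\},\qquad \GG_j=\{x\in\ell_j\mathbb Z^2:\ B(x,\ell_j)\subset\Gamma_j\}.
\]

\begin{definition}\label{def rough}
We say that the wall is rough if, for some $D_0$, $(h_j)$ and $j_0$ as above,
\[
D=D_0\setminus\bigcup_{j\geq j_0}\bigcup_{x\in\GG_j}S_x,\qquad S_x=x+[-\ell_j^4,\ell_j^4]\times\{0\}\quad\text{for }x\in\GG_j.
\]
\end{definition}

The slits $S_x$ are disjoint and accumulate only at $\partial D_0$, so $D$ is open and connected. Each slit generates a ribbon lying on a level surface of $\Psi$. Since $\#\GG_j\leq Ch_j4^j$, the ribbons have total area at most $C4^{-j_0}$. They all lie in $\{d<d_{j_0}\}$.

\subsection{Main Results}
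The first theorem is the precise form of \eqref{two laws}.

\begin{theorem}\label{main law}
Let the wall be smooth or rough, and let $K\subset\OO$ be compact. There are $c=c(D)>0$ and $R_K=R_K(D)$ with the following property. For all $\nu$, $\beta$, $W$, all $f$ vanishing outside $K$, and every invariant measure with $\Rey\geq R_K$,
\begin{align*}
\eps&\geq c\,\nu U^2\log\Rey&&\text{if the wall is smooth},\\
\eps&\geq c\,U^3/\log^2\Rey&&\text{if the wall is rough}.
\end{align*}
\end{theorem}

Next we fix the force and let $\nu\to0$. In the two theorems below the constants depend on $D$ and on the force, but not on $\nu$ or on the invariant measure.

\begin{theorem}\label{main fixed}
The following statements hold for all invariant measures and all sufficiently small $\nu$.
\begin{enumerate}
\item Let $f=0$ and $\beta=1$, so that $\eps=B/2$. If the wall is smooth, then $\nu U^2\leq C/|\log\nu|$. If the wall is rough, then
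\[
c\leq U^2\leq C|\log\nu|^{4/3}.
\]
In particular \eqref{WAD} holds in both cases.
\item Let $G$ be any function with $G(\nu)\to\infty$ as $\nu\to0$. There are a rough wall and a sequence $\nu_n\to0$ such that, for $f=0$, $\beta=1$ and every noise, $U^2\leq G(\nu_n)$ at $\nu=\nu_n$ for all large $n$.
\item Let $\beta=0$, let $f\neq0$ have compact support in $\OO$, and let the wall be rough. Then
\[
c\leq U\leq C|\log\nu|,\qquad \eps\geq c\,|\log\nu|^{-2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem flux}
Part (1) implies an energy cascade with constant flux. Let $P_\Lambda$ project onto the Stokes eigenfunctions in $H$ with eigenvalue at most $\Lambda^2$. The mean flux through the wavenumber $\Lambda$ is $\Pi_\Lambda=\EE\, b(u,u,P_\Lambda u)$. It\^o's formula for $\|P_\Lambda u\|^2$ gives $\Pi_\Lambda=\frac12\sum_i\|P_\Lambda\sigma_i\|^2-\nu\EE\|\nabla P_\Lambda u\|^2$. Therefore
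\[
|\Pi_\Lambda-\eps|\leq\frac12\sum_i\|\sigma_i-P_\Lambda\sigma_i\|^2+\nu\Lambda^2U^2 .
\]
So $\Pi_\Lambda\to\eps$ for $1\ll\Lambda\ll|\log\nu|^{1/2}$ if the wall is smooth, and for $1\ll\Lambda\ll\nu^{-1/2}|\log\nu|^{-2/3}$ if it is rough.
\end{remark}

We now turn to the scaling of \cite{Kuk,BL}.

\begin{theorem}\label{main LD}
Let $f=0$ and $\beta=\nu$. There is $R_0=R_0(D)$ such that every invariant measure $\mu_\nu$ satisfies, for all $a\geq R_0\nu$,
\[
c\,a^4\exp\Big(-\frac{Ca^3}{\nu}\Big)\leq\mu_\nu(\|u\|\geq a)\leq
\begin{cases}
2\exp\big(-c\,a^2\log(a/\nu)\big)&\text{if the wall is smooth},\\[4pt]
2\exp\Big(-\dfrac{c\,a^3}{\nu\log^2(a/\nu)}\Big)&\text{if the wall is rough}.
\end{cases}
\]
In particular $\mu_\nu\to\delta_0$ weakly on $H$ as $\nu\to0$.
\end{theorem}

The last result concerns free decay.

\begin{theorem}\label{main decay}
Let $f=0$ and $\beta=0$. There are $C$ and $R_0$, depending only on $D$, such that the following hold.
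\begin{enumerate}
\item If the wall is smooth, $a\geq R_0\nu$ and $\|u_0\|\leq a$, then $\|u_t\|\leq a/2$ for $t\geq C/(\nu\log(a/\nu))$.
\item If the wall is rough, then for every $u_0\in H$, $\nu>0$ and $t>0$,
\[
\|u_t\|\leq\frac Ct\,\log^2\Big(e+\frac1{\nu t}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Up to the logarithm, part (2) is the decay $\|u_t\|^2\sim t^{-2}$ that the zeroth law predicts for a confined flow. Every solution loses its energy by any time $t\gg\log^2(1/\nu)$. For comparison, \cite{HHY} constructs a steady Euler flow on the torus from which the viscous solution separates at time $\log(1/\nu)$, by an instability mechanism.
\end{remark}

Below, $c$ and $C$ denote positive constants whose values may differ between occurrences. They depend only on $D$ unless we say otherwise. We fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$.

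\section{A Criterion for Enhanced Dissipation}\label{sec:criterion}

\subsection{The Criterion}
The following property involves only the domain. The function $N$ is the factor gained over the laminar rate at Reynolds number $R$.

\begin{hypothesis}\label{hyp gain}
There are $R_0\geq e$, a function $N:[R_0,\infty)\to(0,\infty)$ and fields $\psi_R\in\VV$, $R\geq R_0$, such that:
\begin{enumerate}
\item $N(R)\|u\|^2\leq b(u,\psi_R,u)+\frac12\|\nabla u\|^2$ for all $u\in V$.
\item $\|\psi_R\|^2+N(R)^{-1}\|\nabla\psi_R\|^2\leq R^2/100$.
\item For each compact $K\subset\OO$ there is $R_K\geq R_0$ such that $\langle f,\psi_R\rangle=0$ whenever $R\geq R_K$ and $f\in H$ vanishes outside $K$.
\end{enumerate}
\end{hypothesis}

\begin{proposition}\label{prop criterion}
Assume Hypothesis~\ref{hyp gain}.
\begin{enumerate}
\item If $f$ vanishes outside $K$, every invariant measure with $\Rey\geq R_K$ satisfies $\eps\geq\frac12\nu N(\Rey)U^2$.
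\item If $f=0$, $\beta=0$, $a\geq R_0\nu$ and $\|u_0\|\leq a$, then $\|u_t\|\leq a/2$ for $t\geq3/(\nu N(a/\nu))$.
\item If $f=0$, $\beta>0$ and $a\geq R_0\nu$, every invariant measure satisfies
\[
\mu(\|u\|\geq a)\leq2\exp\Big(-\frac{\nu N(a/\nu)\,a^2}{6\beta B}\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Taking expectations in \eqref{weak} for a stationary solution gives
\begin{align}\label{mean momentum}
\EE\, b(u,\phi,u)=\nu\,\EE\langle\nabla u,\nabla\phi\rangle-\langle f,\phi\rangle,\qquad\phi\in\VV .
\end{align}
Choose $\phi=\psi_R$ with $R=U/\nu$, and write $N=N(R)$. Conditions 1--3 yield
\[
NU^2\leq\frac{\eps}{2\nu}+\sqrt{\nu\eps}\,\|\nabla\psi_R\|\leq\frac\eps{2\nu}+\sqrt{\frac\eps\nu}\,\frac{\sqrt N\,U}{10}\leq\frac\eps\nu+\frac{NU^2}{200}.
\]

(2) Let $f=0$ and, for the moment, $\beta\geq0$. Put
\[
R=a/\nu,\qquad \kappa=\nu N(R),\qquad v=u-\nu\psi_R,\qquad Z=\|v\|^2 .
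\]
Condition 2 gives $\|\nu\psi_R\|\leq a/10$ and $\nu^3\|\nabla\psi_R\|^2\leq\kappa a^2/100$. By \eqref{weak} and \eqref{ito},
\[
dZ=(J+\beta B)\,dt+2\sqrt\beta\,\langle v,dW\rangle,\qquad
J=-2\nu\|\nabla u\|^2-2\nu\, b(u,\psi_R,u)+2\nu^2\langle\nabla u,\nabla\psi_R\rangle .
\]
We use Condition 1, then Young's inequality, then $Z\leq2\|u\|^2+2a^2/100$:
\begin{align}\label{drift}
J&\leq-2\kappa\|u\|^2-\nu\|\nabla u\|^2+2\nu^2\|\nabla u\|\|\nabla\psi_R\|\notag\\
&\leq-2\kappa\|u\|^2+\frac{\kappa a^2}{100}\leq-\kappa Z+\frac{3\kappa a^2}{100}.
\end{align}
If $\beta=0$ and $\|u_0\|\leq a$, then $Z_t\leq(1.21\,e^{-\kappa t}+0.03)a^2\leq0.16\,a^2$ for $\kappa t\geq3$. Thus $\|u_t\|\leq0.4\,a+0.1\,a$.

(3) Put $\lambda=\kappa/(4\beta B)$ and $Z_*=0.06\,a^2+2\beta B/\kappa$. The quadratic variation of $Z$ has density at most $4\beta BZ$. By \eqref{drift} and the convexity of the exponential, the drift of $e^{\lambda Z}$ is at most
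\[
\lambda e^{\lambda Z}\Big(-\kappa Z+\frac{3\kappa a^2}{100}+\beta B+2\lambda\beta BZ\Big)=\frac{\kappa}{2}\,\lambda e^{\lambda Z}(Z_*-Z)\leq\frac\kappa2\big(e^{\lambda Z_*}-e^{\lambda Z}\big).
\]
For a deterministic datum, localization and Fatou's lemma give $\EE e^{\lambda Z_t}\leq e^{-\kappa t/2}e^{\lambda Z_0}+e^{\lambda Z_*}$. Since $\|u_t\|\geq a$ implies $Z_t\geq0.81\,a^2$, we obtain
\[
\limsup_{t\to\infty}\PP(\|u_t\|\geq a)\leq e^{\lambda Z_*-0.81\lambda a^2}=e^{1/2}e^{-3\lambda a^2/4}.
\]
Integrate over the datum with respect to $\mu$. Invariance and the reverse Fatou lemma give the claim.
\end{proof}

\subsection{An Expanding Field}
For a smooth function $\Phi(r,z)$, the field
\[
\St\Phi=\frac1r\big(-\partial_z\Phi\,e_r+\partial_r\Phi\,e_z\big)
\]
is swirl-free and divergence free. It belongs to $\VV$ if $\nabla\Phi$ has compact support in $D$. For the function $\Psi$ of Section~\ref{subsec:walls} we find
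\begin{align}\label{gradient}
\St\Psi=-\Big(\frac Mr+r\Big)e_r+2z\,e_z=\nabla\Big(z^2-\frac{r^2}2-M\log r\Big).
\end{align}
This field stretches both meridional directions. It contracts only in the direction $e_\theta$, which a swirl-free flow does not see. Indeed, since $M\geq2r^2$ on $D_0$,
\begin{align}\label{virial}
b(u,\St\Psi,u)=\int_\OO\Big[\Big(\frac M{r^2}-1\Big)u_r^2+2u_z^2\Big]dx\geq\|u\|^2,\qquad u\in V.
\end{align}
It remains to modify $\St\Psi$ near $\partial D$ so that it becomes an admissible test field.

In Sections~\ref{sec:smooth} and~\ref{sec:rough} we regard $\Phi$ and $u=(u_r,u_z)$ as functions of $X$, and extend $u$ by zero. Integrals without a specified measure, and the derivatives inside them, are taken in $X$. The same applies to derivatives of scalar functions. The quantities $\int|u|^2$ and $\|u\|^2$ are comparable, and $\int|\nabla u|^2\leq C\|\nabla u\|^2$. With the notation $[\Phi]=|\nabla\Phi|+|\nabla^2\Phi|$ we have
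\begin{align}\label{norms}
\|\St\Phi\|^2\leq C\int_{D_0}|\nabla\Phi|^2,\qquad\|\nabla\St\Phi\|^2\leq C\int_{D_0}[\Phi]^2,
\end{align}
and \eqref{virial} implies
\begin{align}\label{error}
\|u\|^2\leq b(u,\St\Phi,u)+C\int_{D_0}[\Psi-\Phi]\,|u|^2 .
\end{align}
Finally, if $\Phi=\Psi$ near a compact set $K$, then \eqref{gradient} gives
\begin{align}\label{no force}
\langle f,\St\Phi\rangle=\langle f,\St\Psi\rangle=0\qquad\text{for all $f\in H$ vanishing outside $K$.}
\end{align}

\section{Smooth Walls}\label{sec:smooth}

\begin{proposition}\label{prop smooth}
If the wall is smooth, Hypothesis~\ref{hyp gain} holds with $N(R)=c_0\log R$ for some $c_0>0$.
\end{proposition}

\begin{proof}
We use Hopf's logarithmic cut-off. For $L\geq1$ with $e^{-L}<d_*$, let
\[
\Phi=\vartheta\Big(\frac{\log(1/d)}L\Big)\Psi .
\]
Then $\Phi=\Psi$ where $d\geq e^{-L}$ and $\Phi=0$ where $d\leq e^{-2L}$, so $\St\Phi\in\VV$. Differentiating, we get
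\[
[\Psi-\Phi]\leq C\Big(1+\frac1{Ld^2}\Big)\mathbf 1_{\{d<e^{-L}\}}\leq\frac C{Ld^2},\qquad[\Phi]\leq Ce^{4L}.
\]
Hardy's inequality $\int|u|^2d^{-2}\leq C\int|\nabla u|^2$ and \eqref{error} give
\begin{align}\label{hopf}
\|u\|^2\leq b(u,\St\Phi,u)+\frac{C_1}L\|\nabla u\|^2 .
\end{align}
Choose $L=\frac15\log R$, $N=L/(2C_1)$ and $\psi_R=N\St\Phi$. Condition 1 follows from \eqref{hopf}. By \eqref{norms}, the left side of Condition 2 is at most $C(N^2+N)R^{8/5}$, which is below $R^2/100$ for large $R$. Condition 3 follows from \eqref{no force}.
\end{proof}

\section{Rough Walls}\label{sec:rough}
Here the wall is rough. We cut $\Psi$ off across a single layer $\Gamma_k$, chosen according to the Reynolds number. The slits of that layer and of the later ones provide a strong Poincar\'e inequality, which absorbs the error. The larger slits of the earlier layers do no harm because $\St\Psi$ is tangent to them.

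\begin{proposition}\label{prop phik}
Let $\delta_k=k4^{-k}h_k^{-2}$. For every $k\geq j_0$ there is $\phi_k\in\VV$ such that
\begin{align}
&\|u\|^2\leq b(u,\phi_k,u)+C_1\delta_k\|\nabla u\|^2\quad\text{for all }u\in V,\label{phik 1}\\
&\|\phi_k\|^2\leq\frac C{h_k},\qquad\|\nabla\phi_k\|^2\leq\frac{C\,4^k}{kh_k},\label{phik 2}
\end{align}
with constants independent of $k$. Moreover $\phi_k=\St\Phi_k$, where $\Phi_k=\Psi$ near any given compact subset of $D$ once $k$ is large.
\end{proposition}

By density, it suffices to prove \eqref{phik 1} for $u\in\VV$. Recall that $k^{-4/3}\leq h_k\leq1$.

\subsection{Poincar\'e Inequalities}

\begin{lemma}\label{lem slit}
Let $0<\alpha\leq\rho$, and let $w\in C^1(\R^2)$ vanish on $[-\alpha,\alpha]\times\{0\}$. Then
\[
\frac1\rho\int_{B(0,\rho)}|w|^2\leq\int_{B(0,\rho)}\frac{|w(y)|^2}{|y|}\,dy\leq C\rho\log\Big(\frac{2\rho}\alpha\Big)\int_{B(0,\rho)}|\nabla w|^2 .
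\]
\end{lemma}

\begin{proof}
Use polar coordinates $(s,\varphi)$. Set $m(s)=\int_0^{2\pi}|w(s,\varphi)|^2d\varphi$ and $E=\int_{B(0,\rho)}|\nabla w|^2$. The middle term equals $\int_0^\rho m$.

For $s\leq\alpha$ the circle of radius $s$ meets the segment, so $m(s)\leq Cs^2\int_0^{2\pi}|\nabla w(s,\varphi)|^2d\varphi$. Hence $\int_0^\alpha m\leq C\alpha E$, and $m(s_0)\leq CE$ for some $s_0\in[\alpha/2,\alpha]$. For $\alpha\leq s\leq\rho$, integration along rays and the Cauchy--Schwarz inequality give $m(s)\leq2m(s_0)+2E\log(s/s_0)$. Integrating in $s$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem layer}
For $k\geq j_0$ and $u\in\VV$, we have $\int_{\{d<d_k\}}|u|^2\leq Ck4^{-k}\|\nabla u\|^2$.
\end{lemma}

\begin{proof}
Take a point of $\overline\Gamma_j$. Since $h_j\geq10\ell_j$, moving it by at most $2\ell_j$ along the normal brings it into $\{d_{j+1}+2\ell_j\leq d\leq d_j-2\ell_j\}$. The nearest point of $\ell_j\mathbb Z^2$ is then within distance $\ell_j$, and so belongs to $\GG_j$. Thus the balls $B(x,3\ell_j)$, $x\in\GG_j$, cover $\overline\Gamma_j$, with bounded overlap.

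Lemma~\ref{lem slit} with $\alpha=\ell_j^4$ and $\rho=3\ell_j$ gives $\int_{\Gamma_j}|u|^2\leq Cj4^{-j}\|\nabla u\|^2$. Now sum over $j\geq k$.
\end{proof}

\subsection{Construction of the Test Field}
Fix $k\geq j_0$. Recall that $\Psi=X_2$, and set
\[
\Phi^0=\vartheta\Big(\frac{3(d_k-d)}{h_k}\Big)X_2 .
\]
Then $\Phi^0=\Psi$ for $d\geq d_k-h_k/3$, and $\Phi^0=0$ for $d\leq d_{k+1}+h_k/3$. Put $g_j=1$ for $j<k$ and $g_k=1/h_k$. We have
\begin{align}\label{Phi0}
[\Psi-\Phi^0]\leq Ch_k^{-2}\mathbf 1_{\{d<d_k\}},\qquad
|\nabla\Phi^0|\leq Cg_j,\quad|\nabla^2\Phi^0|\leq Cg_j^2\quad\text{on }\Gamma_j,\ j\leq k .
\end{align}
Next we flatten $\Phi^0$ near each slit of the layers $j\leq k$, by defining
\[
\Phi_k=\Phi^0-\sum_{j=j_0}^k\sum_{x\in\GG_j}F_x,\qquad F_x=\big(\Phi^0-\Phi^0(x)\big)\zeta_x,\qquad \phi_k=\St\Phi_k .
\]
The cut-off $\zeta_x$, specified below, equals $1$ near $S_x$ and has compact support in $B_x=B(x,\ell_j/2)$. The balls $B_x$ are pairwise disjoint. The function $\Phi_k$ is constant near each slit of these layers and vanishes near $\{d\leq d_{k+1}\}$. Hence $\phi_k\in\VV$.

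Let $x\in\GG_j$ and write $y=X-x$. There are two cases.

\subsubsection{Large slits: $j<2k/3$}
Here we use a corrector of Kato's type. Put $s=\min(\ell_j^4,\delta_k)$ and
\[
\zeta_x=\vartheta\Big(\frac{|y_1|-\ell_j^4}s\Big)\,\vartheta\Big(\frac{|y_2|}s\Big).
\]
This function is smooth and supported in the rectangle $Q_x=\{|y_1|\leq\ell_j^4+2s,\ |y_2|\leq2s\}$. On $Q_x$ we have $\Phi^0-\Phi^0(x)=y_2=O(s)$. This is where the orientation of the slits is used. It follows that $|\nabla F_x|\leq C$ and $[F_x]\leq Cs^{-1}\mathbf 1_{Q_x}$.

We can cover $Q_x$, with bounded overlap, by balls of radius $5s$ centred at midpoints of subsegments of $S_x$ of length $2s$. These balls lie in $B_x$. Lemma~\ref{lem slit} with $\alpha=s$ and $\rho=5s$ gives $\int_{Q_x}|u|^2\leq Cs^2\int_{B_x}|\nabla u|^2$. Since $|Q_x|\leq C\ell_j^4s$, we conclude that
\begin{align}\label{large}
\int[F_x]\,|u|^2\leq C\delta_k\int_{B_x}|\nabla u|^2,\qquad\int[F_x]^2\leq\frac{C\ell_j^4}s\leq C\Big(1+\frac{\ell_j^4}{\delta_k}\Big).
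\end{align}

\subsubsection{Small slits: $2k/3\leq j\leq k$}
Here we use the capacitary cut-off
\[
\zeta_x=\vartheta\Big(\frac{2\log(|y|/\ell_j^4)}{\log(1/\ell_j)}\Big).
\]
It equals $1$ for $|y|\leq\ell_j^{7/2}$ and vanishes for $|y|\geq\ell_j^3$. Its derivatives satisfy $|\nabla^n\zeta_x|\leq Cj^{-1}(|y|+\ell_j^4)^{-n}$ for $n=1,2$. By \eqref{Phi0}, $|\Phi^0-\Phi^0(x)|\leq Cg_j|y|$ on $B_x$. Hence $|\nabla F_x|\leq Cg_j$ and
\[
[F_x]\leq C\Big(g_j^2+\frac{g_j}{j(|y|+\ell_j^4)}\Big)\mathbf 1_{\{|y|\leq\ell_j^3\}}\leq\frac{Cg_j}{j(|y|+\ell_j^4)}\,\mathbf 1_{\{|y|\leq\ell_j^3\}},
\]
because $jg_j\ell_j^3\leq j^{7/3}8^{-j}\leq C$.

Apply Lemma~\ref{lem slit} with $\alpha=\ell_j^4$ and $\rho=\ell_j^3$. Its logarithm is at most $Cj$ and cancels the factor $1/j$. Also $g_j\ell_j^3\leq h_k^{-1}4^{-k}\leq\delta_k$, since $j\geq2k/3$. We obtain
\begin{align}\label{small}
\int[F_x]\,|u|^2\leq Cg_j\ell_j^3\int_{B_x}|\nabla u|^2\leq C\delta_k\int_{B_x}|\nabla u|^2,\qquad\int[F_x]^2\leq\frac{Cg_j^2}j .
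\end{align}

\begin{proof}[Proof of Proposition~\ref{prop phik}]
Combine \eqref{Phi0}, Lemma~\ref{lem layer} and the first bounds in \eqref{large} and \eqref{small}. As the balls $B_x$ are disjoint,
\[
\int[\Psi-\Phi_k]\,|u|^2\leq Ch_k^{-2}\int_{\{d<d_k\}}|u|^2+C\delta_k\sum_x\int_{B_x}|\nabla u|^2\leq C\delta_k\|\nabla u\|^2 .
\]
Together with \eqref{error}, this proves \eqref{phik 1}.

We have $|\nabla\Phi_k|\leq C/h_k$ on $\Gamma_k$, whose area is at most $Ch_k$, and $|\nabla\Phi_k|\leq C$ elsewhere. By \eqref{norms}, this gives the first bound in \eqref{phik 2}. For the second we use $\#\GG_j\leq Ch_j4^j\leq C4^j$:
\begin{align*}
\int[\Phi_k]^2&\leq\frac C{h_k^3}+C\sum_{j<2k/3}4^j\Big(1+\frac{16^{-j}}{\delta_k}\Big)+C\sum_{2k/3\leq j<k}\frac{4^j}j+Ch_k4^k\,\frac1{kh_k^2}\\
&\leq C\Big(k^4+4^{2k/3}+\frac{4^kh_k^2}k+\frac{4^k}k+\frac{4^k}{kh_k}\Big)\leq\frac{C\,4^k}{kh_k}.
\end{align*}

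Finally, $\Phi_k$ differs from $\Psi$ only in $\{d<d_k\}$ and within distance $3\delta_k+4^{-k}$ of the slits. Both $d_k$ and $\delta_k$ tend to zero, which proves the last statement.
\end{proof}

\subsection{Verification of the Criterion}

\begin{proposition}\label{prop rough}
If the wall is rough, Hypothesis~\ref{hyp gain} holds with $N(R)=c_0R/\log^2R$ for some $c_0>0$.
\end{proposition}

\begin{proof}
Let $c_0\in(0,1)$ and $N=c_0R/\log^2R$. Let $k\geq j_0$ be the least integer with $2C_1Nk^{11/3}\leq4^k$, and set $\psi_R=N\phi_k$. As $R\to\infty$ we have $k\to\infty$, and $k\leq\log R$ for large $R$. By minimality, $4^k\leq8C_1Nk^{11/3}$.

By \eqref{hj}, $\delta_k\leq k^{11/3}4^{-k}$. Thus $NC_1\delta_k\leq\frac12$, and \eqref{phik 1} gives Condition 1. By \eqref{phik 2} and \eqref{hj},
\[
\|\psi_R\|^2+N^{-1}\|\nabla\psi_R\|^2\leq CN^2k^{4/3}+CN4^kk^{1/3}\leq CN^2k^4\leq Cc_0^2R^2,
\]
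with $C$ independent of $c_0$. Condition 2 follows for $c_0$ small. Condition 3 follows from \eqref{no force} and the last statement of Proposition~\ref{prop phik}.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}
We first bound the energy from below. This does not depend on the nature of the wall.

\begin{lemma}\label{lem lower}
Let $f=0$, $\beta>0$ and $a\geq\nu$. Every invariant measure satisfies
\[
\int_{\{\|u\|\geq a\}}\|u\|^2\,d\mu\geq c\,a^2\exp(-Ca^3/\beta),
\]
where $c$ and $C$ depend only on $D$ and on the $\sigma_i$.
\end{lemma}

\begin{proof}
Fix $\phi\in\VV$ with $\|\phi\|=1$ and $q=\sum_i\langle\sigma_i,\phi\rangle^2>0$. Let $u$ be a stationary solution with law $\mu$. Put $T=1/a$ and $Y_t=\|u_t\|^2\mathbf 1_{\{\|u_t\|\geq a\}}$. Then $\|u_t\|\leq a+Y_t/a$ and $\|u_t\|^2+\nu\|u_t\|\leq2(a^2+Y_t)$. Integrating the viscous term of \eqref{weak} by parts, we get
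\begin{align*}
\sqrt\beta\,|\langle W_T,\phi\rangle|&\leq\|u_0\|+\|u_T\|+C\int_0^T\big(\|u_t\|^2+\nu\|u_t\|\big)dt\\
&\leq C_2a+\frac{Y_0+Y_T}a+C\int_0^TY_t\,dt .
\end{align*}
Subtract $C_2a$, take positive parts and use stationarity. This gives
\[
a\,\PP\big(\sqrt\beta\,|\langle W_T,\phi\rangle|\geq(C_2+1)a\big)\leq\frac Ca\,\EE Y_0 .
\]
The variable $\sqrt\beta\langle W_T,\phi\rangle$ is centred Gaussian with variance $\beta q/a$. So the probability on the left is at least $c\exp(-Ca^3/\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main law}]
Insert the functions $N$ of Propositions~\ref{prop smooth} and~\ref{prop rough} into Proposition~\ref{prop criterion}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main fixed}]
The constants now depend also on the force.

(1) By \eqref{balance}, $\eps=B/2$. Lemma~\ref{lem lower} with $a=1$ gives $U\geq c$, and Poincar\'e's inequality gives $U^2\leq C/\nu$. Hence $\Rey\to\infty$, and $\log\Rey$ is comparable to $|\log\nu|$. The upper bounds follow from Theorem~\ref{main law}.

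(2) For any rough wall, \eqref{mean momentum} and Proposition~\ref{prop phik} give
\[
U^2\leq C_1\delta_k\frac\eps\nu+\sqrt{\nu\eps}\,\|\nabla\phi_k\| .
\]
At $\nu=k4^{-k}$ the right side is at most $C(h_k^{-2}+h_k^{-1/2})\leq Ch_k^{-2}$. Choose $k_1<k_2<\cdots$ such that $\nu_n=k_n4^{-k_n}$ satisfies $G(\nu_n)\geq n^5$. Set $h_{k_n}=k_n^{-4/3}+n^{-2}$, and $h_j=j^{-4/3}$ for all other $j$. This sequence satisfies \eqref{hj}. For the corresponding wall and $\nu=\nu_n$, we get $U^2\leq Cn^4\leq G(\nu_n)$ when $n$ is large.

(3) Fix $\phi\in\VV$ with $\langle f,\phi\rangle=1$. By \eqref{mean momentum}, $1\leq C(U^2+\nu U)$, so $U\geq c$. By \eqref{balance}, $\eps\leq\|f\|U$, and then Poincar\'e's inequality gives $U\leq C/\nu$. Again $\log\Rey$ is comparable to $|\log\nu|$. Theorem~\ref{main law} yields
\[
c\,U^3|\log\nu|^{-2}\leq\eps\leq\|f\|U,
\]
and both remaining bounds follow.
\end{proof}

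\begin{proof}[Proof of Theorem~\ref{main LD}]
The upper bounds are Proposition~\ref{prop criterion}(3) with $\beta=\nu$. They tend to zero for each fixed $a>0$, so $\mu_\nu\to\delta_0$. For the lower bound, Lemma~\ref{lem lower} and the Cauchy--Schwarz inequality give
\[
c\,a^4\exp(-Ca^3/\nu)\leq\mu_\nu(\|u\|\geq a)\int\|u\|^4d\mu_\nu .
\]
The last integral is at most $CB^2$ by Theorem~\ref{thm wp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main decay}]
Part (1) follows from Propositions~\ref{prop criterion}(2) and~\ref{prop smooth}.

For part (2), let $R\geq R_0$ and choose $n$ with $\|u_0\|\leq2^nR\nu$. Apply Proposition~\ref{prop criterion}(2) successively with $a=2^nR\nu,\dots,2R\nu$. By Proposition~\ref{prop rough}, the total time needed is
\[
\sum_{i=1}^n\frac3{\nu N(2^iR)}\leq\frac C\nu\sum_{i\geq1}\frac{\log^2(2^iR)}{2^iR}\leq\frac{C_3\log^2R}{\nu R}.
\]
Thus, for every datum, $\|u_t\|\leq R\nu$ as soon as $s:=\nu t\geq C_3R^{-1}\log^2R$.

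For $s\leq1$ take $R=C_4s^{-1}\log^2(e+1/s)$. Then $\log R\leq(3+\log C_4)\log(e+1/s)$, so the requirement holds if $C_4\geq R_0$ is large. This is the claimed bound. For $s\geq1$, the case $s=1$, \eqref{ito} and Poincar\'e's inequality give $\|u_t\|\leq C\nu e^{-c(s-1)}\leq C\nu/s=C/t$.
\end{proof}

\section{Some Remarks on the Assumptions}\label{sec:remarks}
The restriction to swirl-free flows cannot be dropped from Theorem~\ref{main law}. Gavrilov \cite{Gav} constructed smooth axisymmetric steady Euler flows $\bar u$, with swirl, supported in an arbitrarily small neighbourhood of a circle. Such a flow fits inside any of our vessels. It solves \eqref{NS} with $\beta=0$ and the compactly supported force $f=-\nu\Delta\bar u$, and it has $\eps=C\nu U^2$. Compactly supported radial vortices do the same in planar domains. In particular, the ribbons alone do not enhance the dissipation. They do so only because, by \eqref{virial}, a swirl-free flow cannot persist without acting on the wall.

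For the planar system of \cite{BL}, the argument gives isotropy instead of collapse. Let $S$ be a symmetric trace-free matrix. Apply the cut-off of Section~\ref{sec:smooth} to the stream function of $x\mapsto Sx$, with $L=\frac15|\log\nu|$, and use \eqref{mean momentum}. In the scaling $\beta=\nu$, where $\EE\|\nabla u\|^2=B/2$, every invariant measure then satisfies
\[
\Big|\EE\int u\cdot Su\,dx\Big|\leq C|S|\Big(\frac1L+\nu e^{4L}\Big)\leq\frac{C|S|}{|\log\nu|},
\]
whatever the shape of the smooth domain and the anisotropy of the noise.

The exponent $2$ in \eqref{two laws} is not special. If $p>3/2$, the choice $h_j=j^{-2p/3}$ gives $N(R)=c_0R/\log^pR$ by the same proof. By Theorem~\ref{main fixed}(2), the loss can be made to diverge arbitrarily slowly along a sequence. However, our criterion cannot remove it in any bounded vessel.

\begin{proposition}
If Hypothesis~\ref{hyp gain} holds, then $N(R)/R\to0$ as $R\to\infty$.
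\end{proposition}

\begin{proof}
Otherwise, by Condition 2, the fields $\psi_R/N(R)$ converge weakly to some $\phi\in H$ along a sequence on which $N(R)\to\infty$. Condition 1 gives $\|u\|^2\leq-\langle u\cdot\nabla u,\phi\rangle$ for all $u\in\VV$.

Let $g\in C_c^\infty(D)$. Apply this inequality to $u=\St(\lambda^{-1}rg\sin\lambda r)$ and to $u=\St(\lambda^{-1}rg\sin\lambda z)$. As $\lambda\to\infty$, $u\cdot\nabla u$ stays bounded, while $u\otimes u$ converges weakly to $\frac12g^2e_z\otimes e_z$ and to $\frac12g^2e_r\otimes e_r$, respectively. Adding the two limits gives
\[
2\int_\OO g^2dx\leq-\int_\OO\Big(\phi\cdot\nabla g^2+\frac{\phi_r}rg^2\Big)dx=-\int_\OO\frac{\phi_r}rg^2dx .
\]
Hence $\phi_r\leq-2r$ almost everywhere. This contradicts $\langle\phi,\nabla r\rangle=0$.
\end{proof}

For smooth walls the logarithmic gain is probably far from the truth, since a Prandtl layer already dissipates at the rate $U^3\Rey^{-1/2}$. We therefore propose the following.

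\begin{conjecture}
Let the wall be smooth, $f=0$ and $\beta=1$, and let the noise be smooth. There is $\gamma>0$ such that every swirl-free invariant measure satisfies $\nu U^2\leq C\nu^{\gamma}$ for small $\nu$.
\end{conjecture}

\end{document}
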